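\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}

\title{Blow-up of the critical norm for infinite energy solutions\\ of the intercritical inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite time blow-up for the equation
$$i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0$$
in $\R^N$, where $N\ge3$, $0\le b<2$ and $s_c=\frac N2-\frac{2-b}{2\sigma}\in(0,1)$. The logarithmic lower bounds for the critical norm due to Merle and Rapha\"el and to Cardoso and Farah rest on the conservation of the energy and require data in $\dot H^1$. We show that finite energy is not needed. Let $u_0\in\dot H^{s_c}\cap\dot H^s$ with $s>s_c+\frac{1-s_c}{4\sigma+2}$, or with any $s>s_c$ if the nonlinearity is cubic. If $u_0$ is radial and the solution blows up at $T^*<\infty$, then, with $\sigma_c=\frac{2N\sigma}{2-b}$,
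$$\sup_{\tau\le t}\|u(\tau)\|_{L^{\sigma_c}}\ge c|\log(T^*-t)|^{1/\sigma_c},\qquad \sup_{\tau\le t}\|u(\tau)\|_{\dot H^{s_c}}\ge c|\log(T^*-t)|^{1/2}.$$
These are the self-similar rates. For $b>0$ we obtain a logarithmic lower bound without symmetry in the whole intercritical range. The main tool is an almost conservation law for the energy of a time average of the solution.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the focusing inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{PVI}
\begin{cases}i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\quad x\in\R^N,\ t>0,\\ u(0)=u_0,\end{cases}
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\ge3,\qquad 0\le b<2,\qquad \frac{2-b}{N}<\sigma<\frac{2-b}{N-2}.
\end{equation}
We allow $b=0$, which is the classical NLS equation. The map $u\mapsto\lambda^{\frac{2-b}{2\sigma}}u(\lambda x,\lambda^2t)$ sends solutions to solutions and preserves the norms of the critical spaces $\dot H^{s_c}\subset L^{\sigma_c}$, where
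$$s_c=\frac N2-\frac{2-b}{2\sigma},\qquad\sigma_c=\frac{2N\sigma}{2-b}.$$
The condition on $\sigma$ means that $0<s_c<1$. Solutions with data in $\dot H^{s_c}\cap \dot H^1$ conserve the energy
$$E[u]=\frac12\|\nabla u\|_{L^2}^2-\frac{P[u]}{2\sigma+2},\qquad P[u]=\int|x|^{-b}|u|^{2\sigma+2}\,dx.$$

The problem is locally well-posed far below the energy space: see \cite{CW} for $b=0$ and \cite{KLS,CCF} for $b>0$, as well as \cite{CFG} for the space $\dot H^{s_c}\cap\dot H^1$. Proposition \ref{lwp} below gives the version that we use, in $\dot H^{s_c}\cap\dot H^s$. If the maximal time of existence $T^*$ is finite, the local theory forces the subcritical norm to blow up. It does not decide whether the critical norms do.

For $b=0$ and radial $u_0\in\dot H^{s_c}\cap\dot H^1$, Merle and Rapha\"el \cite{MR} proved that $T^*<\infty$ implies
\begin{equation}\label{old}
\|u(t)\|_{L^{\sigma_c}}\ge|\log(T^*-t)|^{\gamma}\quad\text{as }t\to T^*
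\end{equation}
for some $\gamma>0$. Their exponent is $\frac1{12}$ for the cubic equation in $\R^3$. Cardoso and Farah \cite{CF1} treated radial data in the same space for $0<b<\min\{\frac N2,2\}$. They showed that the $\dot H^{s_c}$ norm is unbounded, and they obtained \eqref{old} assuming the scaling lower bound for $\|\nabla u(t)\|_{L^2}$. In \cite{CF2} they removed the radial symmetry when $\sigma<\frac2N$.

Finite energy is essential in these works. A solitary wave of width $\lambda$ has critical norm independent of $\lambda$ and energy of size $\lambda^{2s_c-2}$. It is the conservation of the energy that prevents a solution from collapsing along this family. Data outside $\dot H^1$ carry an infinite amount of energy, and such a collapse becomes conceivable. As far as we know, blow-up of the critical norm has not been established for these data, even for the radial cubic NLS equation in $\R^3$. This is the question we address. Set
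$$s_*=s_c\quad\text{if }\sigma=1,\qquad\qquad s_*=s_c+\frac{1-s_c}{4\sigma+2}\quad\text{if }\sigma\ne1.$$

\begin{thm}\label{main}
Assume \eqref{range} and $s_*<s\le1$. Let $u_0\in\dot H^{s_c}\cap\dot H^s$, radial if $b=0$, and suppose that the corresponding solution $u$ to \eqref{PVI} has a finite maximal time of existence $T^*$. There is $c=c(N,b,\sigma,s)>0$ such that the following holds for $t$ close enough to $T^*$.
\begin{itemize}
\item[(i)] If $u_0$ is radial, or if $\sigma<\frac2N$, then
$$\sup_{0\le\tau\le t}\|u(\tau)\|_{L^{\sigma_c}}\ge c|\log(T^*-t)|^{\frac1{\sigma_c}},\qquad\sup_{0\le\tau\le t}\|u(\tau)\|_{\dot H^{s_c}}\ge c|\log(T^*-t)|^{\frac12}.$$
\item[(ii)] If $b>0$, then, with no symmetry and no further condition on $\sigma$,
$$\sup_{0\le\tau\le t}\|u(\tau)\|_{L^{\sigma_c}}\ge c|\log(T^*-t)|^{\gamma},\qquad\frac1\gamma=\sigma_c\Big(1+\frac{8\sigma}{b(1-s_c)}\Big).$$
\end{itemize}
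\end{thm}

The exponents in (i) are exactly those of the self-similar blow-up solutions that Li \cite{Li} constructed for $b=0$ from the profiles of \cite{BMR,DS}. The same paper produces blow-up solutions of infinite energy. No a priori assumption on the blow-up rate is made in Theorem \ref{main}. For the cubic equation the theorem covers every subcritical regularity.

\begin{coro}\label{cor}
Under the assumptions of Theorem \ref{main}, $\limsup_{t\to T^*}\|u(t)\|_{L^{\sigma_c}}=+\infty$. In particular, let $N=3$, $\sigma=1$, $0\le b<1$ and $u_0\in H^s$ with any $s>\frac{1+b}2$, radial if $b=0$. If the solution stays bounded in $L^{6/(2-b)}$, then it is global.
\end{coro}

These results do not close the problem. The endpoint $s=s_c$ remains open. So does the range $s_c<s\le s_*$ for $\sigma\neq1$, where we are stopped by the limited smoothness of $|z|^{2\sigma}z$. We do not claim that $\gamma$ in (ii) is optimal. Finally, \eqref{old} holds at every time, whereas we bound a running supremum: our proof works at the times when a subcritical norm reaches a new maximum. The concentration results below $H^1$ for the mass-critical equation \cite{CRSW,VZ} have the same feature.

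The proof has two parts. First we show that the energy of the rough part of the data cannot be transferred to the collapsing core (Proposition \ref{prop1}). After rescaling the core to unit size, the solution is close to an approximate solution of almost zero energy. This is an almost conservation law in the spirit of the $I$-method \cite{CKSTT}. As in Dodson's work on defocusing equations \cite{Dod} (see also \cite{SZ}), it relies on a long time estimate for the high frequencies. The difference is that we regularize in time and not in space. Time averages commute with the singular coefficient $|x|^{-b}$, and the equation converts time regularity into space regularity, as in \cite{Pe}. The energy flux is then quadratic in high order time differences, by a commutator argument similar to that of \cite{CET}.

In the second part we show that such an approximate solution has a critical amount of mass at logarithmically many scales (Proposition \ref{prop2}). Here we follow the scheme of \cite{MR,CF1}. We replace their estimate of the initial momentum by a Whitney decomposition in time, which loses nothing and gives the exponents in (i).

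The paper is organized as follows. Section \ref{sec2} contains the linear estimates and the local theory. In Section \ref{sec3} we prove an interpolation inequality and a virial estimate for approximate solutions. The two main propositions are proved in Section \ref{sec4}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{sec5}.

\section{Weighted estimates and the local theory}\label{sec2}

Fix $s\in(s_*,1]$ and let $\cH=\dot H^{s_c}\cap\dot H^s$. A constant is \emph{universal} if it depends only on $N,b,\sigma,s$. Implicit constants are universal unless we say otherwise. When $b=0$, all functions of $x$ are radial. We write $f(u)=|x|^{-b}|u|^{2\sigma}u$ and $\langle g,\vp\rangle=\mathrm{Re}\int g\bar\vp\,dx$. We denote by $\Pi_{\le M}$ the usual smooth projection on frequencies $|\xi|\lesssim M$, and $\Pi_{>M}=1-\Pi_{\le M}$. Note that \eqref{range} gives $\sigma<2$.

Choose $\kappa>0$ so small that, with $w=\frac b2$ if $b>0$ and $w=2\kappa$ if $b=0$,
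$$\kappa<\min\{w,s_c\},\qquad w+\kappa<1,\qquad s_c+(1+\tfrac3\sigma)\kappa<s.$$
Set $s_1=s_c+\frac\kappa\sigma$ and $a=\frac{s+\kappa}2$, and define
$$\|\vp\|_X=\||x|^{-w}\vp\|_{L^p},\quad\frac Np=\frac N2-1+w+\kappa,\qquad\quad\|\vp\|_Y=\||x|^{\frac{2w-b}{2\sigma}}\vp\|_{L^r},\quad\frac Nr=\frac{1-w-\kappa}\sigma.$$
The spaces $X$ and $Y$ scale like $\dot H^{1-\kappa}$ and $\dot H^{s_1}$. The dual norm of $X$ is $\|g\|_{X'}=\||x|^wg\|_{L^{p'}}$. Since $\frac{2\sigma}r+\frac2p=1$, H\"older's inequality gives
\begin{equation}\label{lip}
\|f(\vp)-f(\psi)\|_{X'}\lesssim(\|\vp\|_Y+\|\psi\|_Y)^{2\sigma}\|\vp-\psi\|_X,\qquad P[\vp]\le\|\vp\|_Y^{2\sigma}\|\vp\|_X^2.
\end{equation}

\begin{lemma}\label{emb}
We have $\dot H^{1-\kappa}\subset X$, and $\dot H^{\vs_0}\cap\dot H^{\vs_1}\subset Y$ if $0\le\vs_0<s_1<\vs_1$. For all $M>0$,
\begin{gather}
\|\Pi_{\le M}\vp\|_Y\lesssim M^{s_1-s_c}\|\vp\|_{L^{\sigma_c}},\qquad\|\Pi_{\le M}\vp\|_X\lesssim M^{1-\kappa-s_1}\|\vp\|_Y,\label{bern}\\
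\|\Pi_{>M}\vp\|_Y\lesssim M^{s_1-1}\|\nabla\vp\|_{L^2},\qquad\|\Pi_{>M}\vp\|_X\lesssim M^{-\kappa}\|\nabla\vp\|_{L^2}.\label{high}
\end{gather}
Moreover,
\begin{equation}\label{coer}
\|\vp\|_Y\le L\quad\Longrightarrow\quad\|\nabla\vp\|_{L^2}^2\le4E[\vp]+C(L).
\end{equation}
\end{lemma}

\begin{proof}
The first embedding is the Hardy--Sobolev inequality. By scaling, it suffices to prove \eqref{bern} for $M=1$. Let $\psi=\Pi_{\le1}\vp$.

If $b>0$, the first estimate is Bernstein's inequality. If $b=0$, then $\psi$ is radial and $\|\psi\|_{W^{1,\sigma_c}}+\|\psi\|_{L^\infty}\lesssim\|\vp\|_{L^{\sigma_c}}$, so that $|\psi(x)|\lesssim\langle x\rangle^{-(N-1)/\sigma_c}\|\vp\|_{L^{\sigma_c}}$. We use this bound on $r-\sigma_c$ of the factors of $|\psi|^r$. The estimate follows because $\frac w\sigma\le(N-1)(\frac1{\sigma_c}-\frac1r)$, which is the same as $w\le(N-1)\kappa$.

For the second estimate, $Y\subset L^1+L^r$ gives $\|\psi\|_{L^r\cap L^\infty}\lesssim\|\vp\|_Y$. Also $L^r\cap L^\infty\subset X$ by H\"older's inequality, because $w<\frac Np$ and $\frac Np-w<\frac Nr$.

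The embeddings into $Y$ and \eqref{high} follow by summing over dyadic frequencies. Finally, \eqref{coer} follows from \eqref{lip}, \eqref{bern} and \eqref{high} with $M$ large.
\end{proof}

Let $I$ be $\R$ or a half-line $(-\infty,t_0]$. We put $\cX=L^2(I;X)$, $\cX'=L^2(I;X')$ and $\cY=L^\infty(I;Y)$. For $y>0$, and for $g$ vanishing at large negative times, let
$$\delta_yF(t)=F(t)-F(t-y),\qquad\cD g(t)=i\int_{-\infty}^te^{i(t-\tau)\Delta}g(\tau)\,d\tau.$$
Both operators use only the past, and they commute. The next lemma is proved by interpolating Strichartz and smoothing estimates, an idea used for the INLS equation by Kim, Lee and Seo \cite{KLS}.

\begin{lemma}\label{lin}
For all $M,y,h>0$ and $\kappa\le\vs\le1+\kappa$,
\begin{gather}
\|e^{it\Delta}\vp\|_\cX\lesssim\|\vp\|_{\dot H^{-\kappa}},\qquad\|\cD g\|_{L^\infty\dot H^\kappa}\lesssim\|g\|_{\cX'},\label{L1}\\
\|\Pi_{>M}\cD g\|_\cX\lesssim M^{-2\kappa}\|g\|_{\cX'},\qquad\|\delta_y\cD g\|_\cX\lesssim y^\kappa\|g\|_{\cX'},\label{L2}\\
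\|\cD g\|_{L^\infty\dot H^\vs}\lesssim h^{\frac{\kappa-\vs}2}\big(\|g\|_{\cX'}+h\|\partial_tg\|_{\cX'}\big).\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=w+\kappa$ and $\alpha=\kappa/\theta\in(0,\frac12)$. Let $X_0=L^{2N/(N-2)}$ and $\|\vp\|_{X_1}=\||x|^{\alpha-1}\vp\|_{L^2}$. Then $X$ is the complex interpolation space $[X_0,X_1]_\theta$. The endpoint Strichartz estimates \cite{KT} state that
$$\|e^{it\Delta}\vp\|_{L^2X_0}\lesssim\|\vp\|_{L^2},\qquad\|\cD g\|_{L^2X_0}\lesssim\|g\|_{L^2X_0'}.$$
Kato and Yajima \cite{KY} proved that $|x|^{\alpha-1}|\nabla|^\alpha$ is supersmooth with respect to $-\Delta$ for $N\ge3$ and $0\le\alpha<\frac12$. By Kato's theory \cite{Ka} this gives
$$\||\nabla|^\alpha e^{it\Delta}\vp\|_{L^2X_1}\lesssim\|\vp\|_{L^2},\qquad\||\nabla|^{2\alpha}\cD g\|_{L^2X_1}\lesssim\|g\|_{L^2X_1'}.$$
Interpolation and duality yield \eqref{L1}.

The operators $M^{2\alpha}\Pi_{>M}|\nabla|^{-2\alpha}$ and $M^{2\alpha-2}\Pi_{\le M}|\nabla|^{2-2\alpha}$ are dominated by the maximal function, which is bounded on $X_1$. Hardy's inequality and its dual give $\|\Pi_{\le M}g\|_{X_1}\lesssim M^{2-2\alpha}\|g\|_{X_1'}$. Since $\partial_t\cD g=i\Delta\cD g+ig$, we obtain
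$$\|\Pi_{>M}\cD g\|_{L^2X_1}\lesssim M^{-2\alpha}\|g\|_{L^2X_1'},\qquad\|\partial_t\Pi_{\le M}\cD g\|_{L^2X_1}\lesssim M^{2-2\alpha}\|g\|_{L^2X_1'}.$$
Taking $M=y^{-1/2}$ gives $\|\delta_y\cD g\|_{L^2X_1}\lesssim y^\alpha\|g\|_{L^2X_1'}$. Interpolation with the estimates in $X_0$ proves \eqref{L2}.

For \eqref{L3}, suppose that the bracket equals $1$ and let $v=\cD g$. By \eqref{L1}, $\|v\|_{\dot H^\kappa}+h\|\partial_tv\|_{\dot H^\kappa}\lesssim1$. Also $\|g\|_{L^\infty\dot H^{\kappa-1}}\lesssim\|g\|_{L^\infty X'}\lesssim h^{-1/2}$. Using $\Delta v=-i\partial_tv-g$ at frequencies above $h^{-1/2}$, we get $\|v\|_{\dot H^{1+\kappa}}\lesssim h^{-1/2}$. It remains to interpolate.
\end{proof}

We record three consequences. For a bounded interval $J$ and $0\le\vs\le1-\kappa$, \eqref{L1} and $\dot H^{1-\kappa}\subset X$ give
\begin{equation}\label{free}
\|\delta_ye^{it\Delta}\vp\|_\cX\lesssim y^a\|\vp\|_{\dot H^s},\qquad\|e^{it\Delta}\vp\|_{L^2(J;X)}\lesssim(1+|J|)^{\frac12}\|\vp\|_{\dot H^\vs}.
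\end{equation}
If $g$ vanishes to the left of $J$, then $\cD g=\delta_{|J|}\cD g$ on $J$, and therefore
\begin{equation}\label{short}
\|\cD g\|_{L^2(J;X)}\lesssim|J|^\kappa\|g\|_{L^2(J;X')}.
\end{equation}

We now define the time averages. Since $s>s_*$, we can fix $m$ with
\begin{equation}\label{m}
m>1,\qquad2m(s-s_c)>1-s_c,\qquad m<2\sigma+1\ \text{ unless }\sigma=1.
\end{equation}
Fix an integer $n>m+2$ and $0\le\eta\in C_c^\infty((0,1))$ with integral $1$. Define
$$(1-J_h)F=\int\eta(y)\,\delta_{hy}^{2n}F\,dy,\qquad\omega_k(F,h)=\sup_{0<y\le h}\|\delta_y^kF\|,$$
where the norm is that of $\cX$ or $\cX'$, according to the context. The operator $J_h$ is the convolution with a smooth kernel supported in $(0,2nh)$, of $L^1$ norm at most $4^n$. From $J_h-J_{2h}=J_h(1-J_{2h})-J_{2h}(1-J_h)$ we get, for $1\le k\le2n$ and each fixed $j\ge0$,
\begin{equation}\label{moll}
\|(1-J_h)F\|\lesssim\omega_k(F,h),\qquad\|\partial_t^j(J_h-J_{2h})F\|\lesssim h^{-j}\omega_k(F,2h).
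\end{equation}
Apply \eqref{L3} to each term of $(1-J_h)g=\sum_{l\ge0}(J_{2^{-l-1}h}-J_{2^{-l}h})g$. For $s_c\le\vs\le s$ this gives
\begin{equation}\label{tail}
\|(1-J_h)\cD g\|_{L^\infty\dot H^\vs}\lesssim\sum_{l\ge0}(2^{-l}h)^{\frac{\kappa-\vs}2}\omega_k(g,2^{-l}h).
\end{equation}
In particular, suppose that $\|g\|_{\cX'}+\sup_{h\le1}h^{-a}\omega_1(g,h)\le1$. Then $\cD g\in C(I;\cH)$ and
\begin{equation}\label{reg}
\|\cD g\|_{L^\infty\cH}\lesssim1,\qquad\|\nabla J_h\cD g\|_{L^\infty L^2}\lesssim h^{\frac{s-1}2}\quad(0<h\le1).
\end{equation}
The last bound is obtained in the same way, by summing over the dyadic scales between $h$ and $1$.

\begin{prop}\label{lwp}
For $u_0\in\cH$ there is a unique maximal solution $u\in C([0,T^*);\cH)\cap L^2_{\rm loc}([0,T^*);X)$ to \eqref{PVI}. It satisfies
\begin{equation}\label{life}
T^*-t\ge c(1+\|u(t)\|_\cH)^{-C}
\end{equation}
with universal $c,C>0$. Moreover, there is $t_*\in(0,T^*/3)$ such that $\|\delta_y(\chi u)\|_{L^2(\R;X)}\le C_{u,\chi}\,y^a$ for all $\chi\in C_c^\infty((0,3t_*))$ and $0<y\le1$.
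\end{prop}

\begin{proof}
Uniqueness follows from \eqref{lip} and \eqref{short}. Let $s_0=\frac12(s_c+s_1)$. After rescaling by $\lambda=c(1+\|u_0\|_\cH)^{-C}$, we may assume that $\ve=\|u_0\|_{\dot H^{s_0}\cap\dot H^s}$ is small. Take $\chi_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $v$ supported in $|t|\le2$, set
$$\Phi(v)=\chi_0\big[e^{it\Delta}\big(u_0-\cD f(v)(0)\big)+\cD f(v)\big],\qquad[v]=\|v\|_\cY+\|v\|_\cX+\sup_{h\le1}h^{-a}\omega_1(v,h).$$
By \eqref{lip} and \eqref{reg}, $\cD f(v)\in C(\R;\cH)$, with norm $\lesssim[v]^{2\sigma+1}$. Lemma \ref{emb}, \eqref{L1}, \eqref{free} and \eqref{short} then give
$$[\Phi(v)]\lesssim\ve+[v]^{2\sigma+1},\qquad\|\Phi(v)-\Phi(\tilde v)\|_\cX\lesssim([v]+[\tilde v])^{2\sigma}\|v-\tilde v\|_\cX.$$
So $\Phi$ is a contraction on the set $[v]\le C\ve$, which is complete for the norm of $\cX$. The fixed point solves \eqref{PVI} on $[-1,1]$ and has the stated regularity.
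\end{proof}

For $s=1$ the condition $u\in L^2_{\rm loc}X$ is automatic, so these are the solutions considered in \cite{CF1,MR}. In general, the fixed point depends continuously on $u_0$, and by \eqref{coer} an $H^1$ solution exists as long as it is bounded in $Y$. Hence $u$ is locally the limit of $H^1$ solutions and does not depend on $\kappa$.

\section{A Gagliardo--Nirenberg inequality and a virial type estimate}\label{sec3}

We say that we are in \emph{case} (I) if the functions are radial or if $\sigma<\frac2N$, and in \emph{case} (II) otherwise. In case (II) we have $b>0$. Let $q=\frac{2\sigma+2-N\sigma}{2-N\sigma}$ if $\sigma<\frac2N$ and $q=\frac{2+\sigma}{2-\sigma}$ otherwise. Put $\beta=\frac{1-s_c}{2q}$ and $C_0=2+2q$. In place of the Morrey--Campanato semi-norm of \cite{MR,CF1} we use
$$\rho(\vp,R)=\frac1{R^{2s_c}}\int\Big(1+\frac{|x|^2}{R^2}\Big)^{-s_c-\beta}|\vp|^2\,dx.$$
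We also write $P_\varrho[\vp]=\int_{|x|\ge\varrho}|x|^{-b}|\vp|^{2\sigma+2}\,dx$.

\begin{lemma}\label{GN}
\begin{itemize}
\item[(i)] $\sum_{j\in\mathbb Z}\rho(\vp,2^j)^{\sigma_c/2}\lesssim\|\vp\|_{L^{\sigma_c}}^{\sigma_c}$ and $\sum_{j\in\mathbb Z}\rho(\vp,2^j)\lesssim\|\vp\|_{\dot H^{s_c}}^2$.
\item[(ii)] Let $\vp\in\dot H^{s_c}\cap\dot H^1$ with $\rho(\vp,1)\le1$, and let $K=\|\nabla\vp\|_{L^2}^2$. Let $B=1$ in case {\rm(I)} and $B\ge(1+\|\vp\|_{L^{\sigma_c}})^{4\sigma/b}$ in case {\rm(II)}. For all $0<\varrho,\epsilon\le1$,
\begin{equation}\label{ext}
P_\varrho[\vp]\le\epsilon K+C_\epsilon B\varrho^{-C_0}.
\end{equation}
If in addition $E[\vp]\le1$, then, for a universal $C_1\ge1$,
\begin{equation}\label{gap}
K\le C_1B+C_1\rho(\vp,1)^{\sigma(1-s_c)}(1+K)^{1+\sigma s_c}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal C_d=\{d\le|x|\le2d\}$.

(i) H\"older's inequality gives
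$$\rho(\vp,2^j)\lesssim\sum_k\min\{2^{2s_c(k-j)},2^{-2\beta(k-j)}\}\|\vp\|^2_{L^{\sigma_c}(\mathcal C_{2^k})},$$
and we apply Young's inequality in $\ell^{\sigma_c/2}$. The second sum is $\lesssim\int|x|^{-2s_c}|\vp|^2$, and we apply Hardy's inequality.

(ii) Let $\mu_d=d^{-2s_c}\int_{\mathcal C_d}|\vp|^2$ and $k_d=d^{2-2s_c}\int_{\mathcal C_d}|\nabla\vp|^2$. We rescale $\mathcal C_d$ to $\mathcal C_1$ and use the Gagliardo--Nirenberg inequality there. This bounds $d^{2-2s_c}\int_{\mathcal C_d}|x|^{-b}|\vp|^{2\sigma+2}$ by a constant times
$$(k_d+\mu_d)^{\frac{N\sigma}2}\mu_d^{\sigma+1-\frac{N\sigma}2},\qquad(k_d+\mu_d)^{\frac\sigma2}\mu_d^{1+\frac\sigma2},\qquad\|\vp\|_{L^{\sigma_c}}^{2\sigma}(k_d+\mu_d)^{1-\frac b2}\mu_d^{\frac b2}$$
when $\sigma<\frac2N$, when $\vp$ is radial, and in case (II), respectively. The second bound is the one-dimensional inequality. The third uses H\"older's inequality with $L^{\sigma_c}$ and $L^{2N/(N-2+b)}$. By Young's inequality, the resulting bound is at most $\epsilon k_d+C_\epsilon B(\mu_d+\mu_d^q)$ in each case. Since $\mu_d\lesssim\max\{d^{-2s_c},d^{2\beta}\}$, summing over $d=2^j\varrho$, $j\ge0$, gives \eqref{ext}.

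Next we apply the inequality $P[\psi]\lesssim\|\nabla\psi\|_{L^2}^{2+2\sigma s_c}\|\psi\|_{L^2}^{2\sigma(1-s_c)}$ (see \cite{Fa}) to a smooth truncation of $\vp$ to $|x|\le2$. Together with $K=2E[\vp]+P[\vp]/(\sigma+1)$ and \eqref{ext} for $\varrho=1$, this proves \eqref{gap}.
\end{proof}

\begin{definition}
Let $0<\ve<1$. An \emph{$\ve$-solution} on a compact interval $I_0$ is a function $U\in C^1(I_0;\dot H^{s_c}\cap\dot H^1)$ such that
$$i\partial_tU+\Delta U+f(U)+\cR=0,\qquad\|\cR\|_{L^2(I_0;X')}\le\ve,\qquad\sup_{I_0}|E[U]|\le\ve,\qquad\sup_{I_0}\|U\|_Y\le4^n.$$
\end{definition}

By Lemma \ref{emb}, an $\ve$-solution satisfies $\|\nabla U\|_{L^2}+\|U\|_X\lesssim1$. The error $\cR$ is too rough to be inserted in the virial identity. We therefore compare $U$ with exact solutions on short intervals.

Fix a radial $\phi\in C^\infty(\R^N)$, vanishing for $|x|\ge2$, such that $\phi-|x|^2$ is constant on $|x|\le1$ and $D^2\phi\le2\,\mathrm{Id}$. For instance, take $\partial_r\phi$ to be $2|x|$ times a non-increasing cut-off. Set $\phi_\varrho=\varrho^2\phi(\cdot/\varrho)$ and
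$$z_\varrho[\vp]=\int\phi_\varrho|\vp|^2\,dx,\qquad Q_\varrho[\vp]=P_\varrho[\vp]+\frac1{\varrho^2}\int_{|x|\le2\varrho}|\vp|^2\,dx.$$

\begin{lemma}\label{virial}
Let $U$ be an $\ve$-solution on $I_0$, with $\ve$ below a universal constant. Let $\zeta\ge0$ be smooth, supported in the interior of $I_0$ and in an interval of length $L\ge1$, with $\|\zeta\|_{C^2}\lesssim1$. Then, for $\varrho\ge1$,
$$8\sigma s_c\int\zeta\|\nabla U\|_{L^2}^2\,dt+\int\zeta''z_\varrho[U]\,dt\le C\int\zeta\,Q_\varrho[U]\,dt+CL\varrho^4\ve^\kappa.$$
\end{lemma}

\begin{proof}
The problem \eqref{PVI} is locally well-posed in $H^1$, with conserved mass and energy, and a solution $W$ exists as long as its $H^1$ norm is bounded \cite{Caz,GS}. It satisfies the localized virial identity (see \cite{Caz,Di})
\begin{align*}
\frac{d^2}{dt^2}z_\varrho[W]={}&4\,\mathrm{Re}\sum_{j,k}\int\partial_{jk}\phi_\varrho\,\partial_jW\partial_k\overline W-\int\Delta^2\phi_\varrho|W|^2\\
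&-\frac2{\sigma+1}\int\Big(\sigma\Delta\phi_\varrho+b\frac{x\cdot\nabla\phi_\varrho}{|x|^2}\Big)|x|^{-b}|W|^{2\sigma+2}.
\end{align*}
Since $N\sigma+b=2+2\sigma s_c$, this implies
\begin{equation}\label{vir}
\frac{d^2}{dt^2}z_\varrho[W]\le16E[W]-\frac{8\sigma s_c}{\sigma+1}P[W]+CQ_\varrho[W].
\end{equation}

Let $J=[t_0,t_0+\ell]\subset I_0$ with $\ell\le\ell_0$, a small universal constant. Let $W$ be the $H^1$ solution with $W(t_0)=\Pi_{>M}U(t_0)$. We take $M$ so small that $\|W(t_0)-U(t_0)\|_{\dot H^{s_c}\cap\dot H^1}\le\ve$ and $|E[W]|\le2\ve$. As long as $\|W\|_Y\le4^n+1$, we have $\|\nabla W\|_{L^2}\lesssim1$ by \eqref{coer}, and
$$W-U=e^{i(t-t_0)\Delta}(W-U)(t_0)+d,\qquad d=\cD\big[1_{t>t_0}\big(f(W)-f(U)-\cR\big)\big].$$
By \eqref{lip} and \eqref{short}, $\|W-U\|_{L^2X}\lesssim\ve+\ell_0^\kappa\|W-U\|_{L^2X}$, and the last term is absorbed. Then \eqref{L1} gives $\|d\|_{\dot H^\kappa}\lesssim\ve$, while $\|d\|_{\dot H^1}\lesssim1$. By interpolation,
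$$\|W-U\|_{\dot H^{s_c}\cap\dot H^{1-\kappa}}\lesssim\ve^\kappa.$$
This norm controls those of $L^{\sigma_c}$, $X$ and $Y$. By continuity, $W$ exists and obeys these bounds on all of $J$.

Consequently $z_\varrho$, $P$ and $Q_\varrho$ change by $O(\varrho^4\ve^\kappa)$ when $W$ is replaced by $U$. Here we use \eqref{lip} and $\|\vp\|_{L^2(|x|\le2\varrho)}\lesssim\min\{\varrho^{s_c}\|\vp\|_{L^{\sigma_c}},\varrho\|\nabla\vp\|_{L^2}\}$. Moreover, $P[U]/(\sigma+1)=\|\nabla U\|_{L^2}^2+O(\ve)$. Testing \eqref{vir} against $\zeta$ proves the lemma when $\zeta$ is supported in $J$. The general case follows from a partition of unity with $O(L)$ terms.
\end{proof}

\section{The main propositions}\label{sec4}

Let $u$ be a solution with $T^*<\infty$, and let $t_*$ be as in Proposition \ref{lwp}. Fix a smooth $0\le\chi\le1$ that vanishes near $(-\infty,0]$ and equals $1$ on $[t_*,\infty)$. Let $t_1\in(3t_*,T^*)$ and $\lambda\in(0,1)$ satisfy
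\begin{equation}\label{scale}
\lambda^{s_1-s_c}\sup_{0\le t\le t_1}\|u(t)\|_Y\le1.
\end{equation}
We consider the renormalization
\begin{equation}\label{v}
v(x,t)=\lambda^{\frac{2-b}{2\sigma}}(\chi u)(\lambda x,t_1+\lambda^2t),\qquad t\in I=(-\infty,0].
\end{equation}
Thus $\|v\|_\cY\le1$. The first proposition replaces the conservation of the energy.

\begin{prop}\label{prop1}
There are a universal $\nu>0$ and a number $\lambda_0=\lambda_0(u)>0$ with the following property. If \eqref{scale} holds and $\lambda\le\lambda_0$, then
\begin{equation}\label{poly}
\|u(t_1)\|_\cH\le\lambda^{-2},
\end{equation}
and there is a $\lambda^\nu$-solution $U$ on $[-\lambda^{-1},0]$, radial if $u$ is, such that
\begin{equation}\label{close}
\|U(0)-v(0)\|_\cH\le\lambda^\nu,\qquad\sup_t\|U(t)\|_{L^{\sigma_c}}\le4^n\sup_{0\le t\le t_1}\|u(t)\|_{L^{\sigma_c}}.
\end{equation}
\end{prop}

The second proposition says that an $\ve$-solution with little mass at scale $R$ has a small gradient.

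\begin{prop}\label{prop2}
There are universal constants $c_0,C_2>0$ with the following property. Let $U$ be an $\ve$-solution on $[-R^2,0]$. Let $B=1$ in case {\rm(I)} and $B=(1+\sup_t\|U(t)\|_{L^{\sigma_c}})^{4\sigma/b}$ in case {\rm(II)}. Set $\rho_0=c_0B^{-4/(1-s_c)}$. If
$$B/\rho_0\le R\le\ve^{-\kappa/7}\qquad\text{and}\qquad\rho(U(0),R)\le\rho_0,$$
then $\|\nabla U(0)\|_{L^2}^2\le C_2B^2\rho_0^{-1}R^{2s_c-2}$.
\end{prop}

Both propositions are proved in Subsection \ref{proofs}, after some preparation.

\subsection{Auxiliary lemmas}

The first lemma transfers time regularity from $v$ to $f(v)$. It is the only place, together with the remainder estimate in the proof of Proposition \ref{prop1}, where the upper bound on $m$ is used.

For $0\le\vartheta\le1$, let $Z_\vartheta$ be the space with norm $\||x|^{-w_\vartheta}F\|_{L^{2/\vartheta}(I;L^{p_\vartheta})}$, where
$$\frac1{p_\vartheta}=\frac\vartheta p+\frac{1-\vartheta}r,\qquad w_\vartheta=\vartheta w-(1-\vartheta)\frac{2w-b}{2\sigma}.$$
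Thus $Z_0=\cY$ and $Z_1=\cX$. H\"older's inequality gives $\|F\|_{Z_\vartheta}\le\|F\|_\cX^\vartheta\|F\|_\cY^{1-\vartheta}$ and, for $e_i\ge0$,
\begin{equation}\label{holder}
\Big\||x|^{-b}\prod_i|F_i|^{e_i}\Big\|_{\cX'}\le\prod_i\|F_i\|_{Z_{\vartheta_i}}^{e_i}\qquad\text{if}\quad\sum_ie_i=2\sigma+1,\quad\sum_ie_i\vartheta_i=1.
\end{equation}

\begin{lemma}\label{comp}
Let $0<h\le1$ and $\Theta>0$. Assume that
$$\|v\|_\cY\le1,\qquad\|v\|_\cX\le\Theta h^{-m},\qquad\omega_n(v,h')\le\Theta(h'/h)^m\quad\text{for }h\le h'\le1.$$
Let $U=J_hv$ and $G=\partial_tf(U)$. Then, for $0\le\vartheta\le1$ and each fixed integer $k>m\vartheta$,
\begin{equation}\label{der}
\|v-U\|_\cX\lesssim\Theta,\qquad\|\partial_t^kU\|_{Z_\vartheta}\lesssim h^{-k}\Theta^\vartheta.
\end{equation}
Moreover,
\begin{equation}\label{fsm}
\omega_{n-2}(G,h)\lesssim h^{-1}\Theta,\qquad\omega_{n-1}(f(v),h)\lesssim\Theta.
\end{equation}
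\end{lemma}

\begin{proof}
The first bound in \eqref{der} follows from \eqref{moll}. Let $h_l=2^lh$, and choose $l_0$ with $\frac12<h_{l_0}\le1$. Write
$$U=\sum_{l<l_0}(J_{h_l}-J_{h_{l+1}})v+J_{h_{l_0}}v.$$
The $k$-th time derivative of the $l$-th term is $O(h_l^{-k})$ in $\cY$ and $O(h_l^{-k}2^{lm}\Theta)$ in $\cX$. So it is $O(h^{-k}\Theta^\vartheta2^{l(m\vartheta-k)})$ in $Z_\vartheta$. Summing proves \eqref{der}.

Let $F(z)=|z|^{2\sigma}z$, regarded as a map of $\R^2$. Let $j=2$ if $\sigma=1$, and let $j$ be the largest integer below $2\sigma$ otherwise. By homogeneity, $|F^{(i+1)}(z)|\lesssim|z|^{2\sigma-i}$ for $i\le j$, and
$$F'(z+z')=\sum_{i\le j}\frac1{i!}F^{(i+1)}(z)[z',\dots,z']+O(|z'|^{2\sigma}).$$
There is no remainder if $\sigma=1$. We insert this expansion, with $z=U(t)$ and $z'=U(t-y)-U(t)$, in
$$G(t-y)=|x|^{-b}F'(U(t-y))\,\partial_tU(t-y).$$
This gives $G(t-y)=G_1(t,y)+G_2(t,y)$, where $G_2$ comes from the remainder. Let $0\le y\le nh$.

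If $\sigma\ne1$, we use \eqref{holder} and \eqref{der} with $\vartheta=\frac1{2\sigma+1}$. This is allowed since $m<2\sigma+1$, and it gives
$$\|G_2(\cdot,y)\|_{\cX'}\lesssim y^{2\sigma}\|\partial_tU\|_{Z_\vartheta}^{2\sigma+1}\lesssim h^{-1}\Theta.$$
By the Leibniz rule, $|\partial_y^{n-2}G_1|$ is bounded by a finite sum of terms
$$|x|^{-b}\big(|U(t)|+|U(t-y)|\big)^{2\sigma+1-i}\prod_{l=1}^i|\partial_t^{k_l}U(t-y)|,\qquad i\le j+1,\quad k_l\ge1,\quad\sum_lk_l=n-1.$$
We use \eqref{holder} and \eqref{der} with $\vartheta_l=k_l/(n-1)$, which is allowed since $n-1>m$. We get $\|\partial_y^{n-2}G_1(\cdot,y)\|_{\cX'}\lesssim h^{1-n}\Theta$.

Up to a sign, $\delta_y^{n-2}G(t)$ is a difference of order $n-2$ of $G_1+G_2$ in the second variable. The first bound in \eqref{fsm} follows. Finally, $\omega_{n-1}(f(U),h)\le h\,\omega_{n-2}(G,h)$, and $\|f(v)-f(U)\|_{\cX'}\lesssim\Theta$ by \eqref{lip}. This proves the second bound.
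\end{proof}

From here to the end of the proof of Proposition \ref{prop1}, implicit constants may depend on $u$, but not on $t_1$, $\lambda$ or $h$. We take $\lambda$ small and set
$$g=f(v),\qquad v_0=v-\cD g,\qquad\tau_j=\lambda^{-2}(jt_*-t_1)\quad(j=1,2).$$
The function $v$ solves the equation on $[\tau_1,0]$.

\begin{lemma}\label{data}
On $[\tau_1,0]$, $v_0$ is a free wave with $\|v_0\|_{\dot H^\vs}\lesssim\lambda^{\vs-s_c}$ for $s_c\le\vs\le s$. For $0<h\le1$,
$$\|v_0\|_\cX\lesssim\lambda^{-1},\qquad\omega_1(v_0,h)\lesssim\lambda^{s-s_c}h^a,\qquad\sup_{\tau_2-2n\le t\le\tau_2}\|\nabla J_hv(t)\|_{L^2}\lesssim\lambda^{s-s_c}h^{\frac{s-1}2}.$$
\end{lemma}

\begin{proof}
Before rescaling, $v_0$ is the function $\chi u-\cD f(\chi u)$, which does not depend on $t_1$ or $\lambda$. On $(-\infty,2t_*]$, Proposition \ref{lwp} and \eqref{lip} show that $\delta_y(\chi u)$ and $\delta_yf(\chi u)$ are $O(y^a)$ in $\cX$ and $\cX'$. So \eqref{reg} and \eqref{short} apply to $f(\chi u)$ on this half-line.

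For $t\ge t_*$, the function $\chi u-\cD f(\chi u)$ is a free wave, and its data belong to $\cH$ by \eqref{reg}. By \eqref{short} and \eqref{free}, it lies in $L^2((-\infty,T^*);X)$, and its differences are $O(y^a)$ there for $y\le t_*$. A free wave with data in $\dot H^s$ satisfies the second bound in \eqref{reg}, since the kernel of $J_h$ is smooth.

The rescaling \eqref{v} multiplies the $\dot H^\vs$ norm by $\lambda^{\vs-s_c}$ and the $\cX$ norm by $\lambda^{-\kappa-s_c}\le\lambda^{-1}$. It turns the step $\lambda^2h$ into $h$. This gives all the claims.
\end{proof}

The next lemma is the long time estimate. The first term of $\Theta(h)$ comes from the rough data. The second is produced by the core during a time interval of length $O(\lambda^{-2})$.

\begin{lemma}\label{long}
Let $\Theta(h)=\lambda^{s-s_c}h^a+\lambda^{-1}h^m$. Then $\|v\|_\cX\lesssim\lambda^{-1}$ and $\omega_n(v,h)\lesssim\Theta(h)$ for $0<h\le1$. Hence the conclusions of Lemma \ref{comp} hold with $\Theta=\Theta(h)$ for every $0<h\le1$.
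\end{lemma}

\begin{proof}
The function $v$ is supported in a time interval of length $O(\lambda^{-2})$, and $\|v\|_\cX$ is finite. The operator $\Pi_{>M}$ is bounded on $X$ because $wp<N$. By \eqref{bern}, Lemma \ref{data}, \eqref{L2} and \eqref{lip},
$$\|v\|_\cX\le\|\Pi_{\le M}v\|_\cX+\|\Pi_{>M}v_0\|_\cX+\|\Pi_{>M}\cD g\|_\cX\le C_M\lambda^{-1}+CM^{-2\kappa}\|v\|_\cX.$$
For $M$ large we obtain $\|v\|_\cX\le C_3\lambda^{-1}$.

Fix $h_1\in(0,1)$ and let $S=C_3+\sup_{h_1\le h\le1}\omega_n(v,h)/\Theta(h)$, which is finite. Since $a<m$, we have $\Theta(h')\le(h'/h)^m\Theta(h)$ for $h'\ge h$. So, for each $h\in[h_1,1]$, Lemma \ref{comp} applies with $\Theta=S\Theta(h)$. From $\delta_y^nv=\delta_y^nv_0+\delta_y\cD\delta_y^{n-1}g$, Lemma \ref{data}, \eqref{L2} and \eqref{fsm}, we get
$$\omega_n(v,h)\le C\Theta(h)+Ch^\kappa S\,\Theta(h).$$
Choose $h_0$ with $Ch_0^\kappa=\frac12$. For $h\ge h_0$ we use instead $\omega_n(v,h)\le2^nC_3\lambda^{-1}\lesssim\Theta(h)$. Thus $S\le C+\frac12S$, with $C$ independent of $h_1$.
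\end{proof}

\subsection{The proofs of Propositions \ref{prop1} and \ref{prop2}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{prop1}]
\textbf{Step 1. Approximation.} Let $s_c\le\vs\le s$. By \eqref{tail} and Lemma \ref{long},
\begin{equation}\label{tail2}
\|(1-J_h)\cD g\|_{L^\infty\dot H^\vs}\lesssim h^{\frac{\kappa-\vs}2}\Theta(h)\le h^{-\frac12}\Theta(h).
\end{equation}
The series converges because $a$ and $m$ are larger than $\frac{\vs-\kappa}2$. Take $h=1$, and use \eqref{L3} for $\cD J_1g$ and Lemma \ref{data} for $v_0$. We get $\|v(0)\|_\cH\lesssim\lambda^{-1}$. Undoing the scaling gives \eqref{poly} for small $\lambda$.

By \eqref{m} we have $(2m-1)(s-s_c)>1-s$. So there is $\theta_0>0$ with $\theta_0(m-\frac12)>1$ and $\theta_0\frac{1-s}2<s-s_c$. From now on we fix $h=\lambda^{\theta_0}$ and write $\Theta=\Theta(h)$. Then
$$D:=\lambda^{s-s_c}h^{\frac{s-1}2}+\lambda^{-1}h^{m-\frac12}\quad\text{satisfies}\quad h^{-\frac12}\Theta\le D\le2\lambda^{2\nu}$$
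for a universal $\nu\in(0,\kappa)$.

Let $U=J_hv$. The bound $\|U\|_\cY\le4^n$ and the second bound in \eqref{close} are immediate. By Lemma \ref{data},
$$\|(1-J_h)v_0(0)\|_{\dot H^\vs}\lesssim h^{\frac{s-\vs}2}\|v_0(0)\|_{\dot H^s}\lesssim D.$$
Together with \eqref{tail2}, this proves the first bound in \eqref{close}.

On $[\tau_2-2n,0]$, the function $U=J_hv_0+\cD J_hg$ is smooth in time with values in $\dot H^{s_c}\cap\dot H^1$, by \eqref{L3}. It satisfies
$$i\partial_tU+\Delta U+f(U)+\cR=0,\qquad\cR=-(1-J_h)g+\big(f(v)-f(U)\big),\qquad\|\cR\|_{\cX'}\lesssim\Theta\le D.$$
Since $[-\lambda^{-1},0]\subset[\tau_2,0]$, it only remains to bound the energy on $[\tau_2,0]$.

\textbf{Step 2. The energy flux.} We have $\partial_tU\in\dot H^1$, and the equation gives $\partial_tU\in H^{-1}$. Hence $\partial_tU\in H^1$ and
$$\frac d{dt}E[U]=\langle i\partial_tU+\cR,\partial_tU\rangle=\langle\cR,\partial_tU\rangle.$$
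The real-linear map $f'(U)$ is symmetric for $\langle\cdot,\cdot\rangle$, and $f'(U)\partial_tU=G$. Therefore
\begin{equation}\label{flux}
\frac d{dt}E[U]=-\langle(1-J_h)g,\partial_tU\rangle+\langle G,(1-J_h)v\rangle+\langle f(v)-f(U)-f'(U)(v-U),\partial_tU\rangle.
\end{equation}
Let $H=\sup_{[\tau_2-2n,0]}\|\nabla U\|_{L^2}$, so that $\|U\|_X\lesssim1+H$ on this interval. We integrate \eqref{flux} over $[\tau_2,t]$.

For the first two terms we sum by parts. Let $F_1,F_2$ take values in $X$ and $X'$, in either order, and let $0<y\le h$. The adjoint of $\delta_y$ is $\delta_y^*F=F-F(\cdot+y)$, so
$$\int_{\tau_2}^t\langle\delta_y^{2n}F_1,F_2\rangle=\int_{-\infty}^t\big\langle\delta_y^nF_1,(\delta_y^*)^n(1_{[\tau_2,t]}F_2)\big\rangle.$$
On $[\tau_2,t-ny]$ the second factor equals $\pm\delta_y^nF_2(\cdot+ny)$. Elsewhere it involves only the values of $F_2$ on the set $\Omega$ of points of $[\tau_2,t]$ within distance $nh$ of an endpoint. Averaging in $y$, we obtain
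\begin{equation}\label{sbp}
\Big|\int_{\tau_2}^t\langle(1-J_h)F_1,F_2\rangle\Big|\lesssim\omega_n(F_1,h)\big(\omega_n(F_2,h)+\|F_2\|_{L^2(\Omega)}\big).
\end{equation}
We apply this to the pairs $(g,\partial_tU)$ and $(v,G)$. By Lemma \ref{long} and $\partial_tU=(\partial_tJ_h)v$,
$$\omega_n(g,h)+\omega_n(v,h)\lesssim\Theta,\qquad\omega_n(\partial_tU,h)+\omega_n(G,h)\lesssim h^{-1}\Theta.$$
Writing $\partial_tU=\partial_tJ_hU+\partial_tJ_h(v-U)$, we also get
$$\|G\|_{L^2(\Omega;X')}\lesssim\|\partial_tU\|_{L^2(\Omega;X)}\lesssim h^{-\frac12}(1+H)+h^{-1}\Theta.$$
So the first two terms in \eqref{flux} contribute $O(D^2+D(1+H))$.

For the last term, let $e=\min\{1,2\sigma\}$. Then
$$|f(v)-f(U)-f'(U)(v-U)|\lesssim|x|^{-b}(|v|+|U|)^{2\sigma-e}|v-U|^{1+e}.$$
We have $m(1-e)<1$, because $m(1-2\sigma)<1-4\sigma^2$ when $2\sigma<1$. By \eqref{holder} and \eqref{der}, this term contributes at most a constant times
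$$\|v-U\|_\cX^{1+e}\|\partial_tU\|_{Z_{1-e}}\lesssim\Theta^{1+e}h^{-1}\Theta^{1-e}\le D^2.$$
Altogether,
\begin{equation}\label{almost}
|E[U(t)]-E[U(\tau_2)]|\lesssim D^2+D(1+H),\qquad\tau_2\le t\le0.
\end{equation}

\textbf{Step 3. Conclusion.} By Lemma \ref{data}, $\|\nabla U\|_{L^2}\lesssim D$ on $[\tau_2-2n,\tau_2]$. Since $u$ is bounded in $Y$ on $[0,2t_*]$, we also have $\|U(\tau_2)\|_Y\lesssim\lambda^{\kappa/\sigma}$. By \eqref{lip}, $|E[U(\tau_2)]|\lesssim D^2+\lambda^{2\kappa}$.

Now \eqref{coer} and \eqref{almost} give $H^2\lesssim1+DH$, so $H\lesssim1$. Using \eqref{almost} again, $|E[U(t)]|\lesssim\lambda^{2\nu}$ on $[\tau_2,0]$. The constants that depend on $u$ are absorbed by taking $\lambda_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
All implicit constants here are universal and independent of $c_0$. Since $R\ge1/c_0$, the number $\ve$ is small when $c_0$ is. For $-1\le t\le0$ set
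$$V(x,t)=R^{\frac{2-b}{2\sigma}}U(Rx,R^2t),\qquad K(t)=\|\nabla V(t)\|_{L^2}^2,\qquad\rho(t)=\rho(V(t),1)=\rho(U(R^2t),R).$$
Then $K\lesssim R^2$ and $|E[V]|\le R^2\ve\le1$. Let $\alpha=\frac{1-s_c}{2C_0+4}$, and define $\theta$ by
$$\theta^{2-(C_0+2)\alpha}=\rho_0/B.$$
Thus $R^{-1}\le\rho_0/B\le\theta\le\rho_0^{1/2}$. Let $\tau\in(0,\theta]$ be maximal such that $\rho(t)\le2\rho_0$ on $[-\tau,0]$.

\textbf{Step 1. Interior bound for the gradient.} Let $J$ be an interval of length $\ell\ge R^{-2}$ whose concentric triple $3J$ lies in $[-\tau,0]$. Take $\zeta\ge0$ equal to $1$ on $J$, supported inside $3J$, with $|\zeta^{(k)}|\lesssim\ell^{-k}$ for $k\le2$. Let $\varrho=\ell^\alpha\in[R^{-1},1]$.

We apply Lemma \ref{virial} to $U$, with radius $R\varrho$ and cut-off $\zeta(\cdot/R^2)$, and rescale. The error term becomes $O(R^6\ve^\kappa\ell)=O(\ell)$. On $3J$ we have $|z_\varrho[V]|\lesssim\varrho^2\rho_0$. By \eqref{ext}, we also have $CQ_\varrho[V]\le4\sigma s_cK+O(B\varrho^{-C_0})$. Hence
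\begin{equation}\label{int}
\ell\int_JK\,dt\lesssim\rho_0\ell^{2\alpha}+B\ell^{2-C_0\alpha}\lesssim\rho_0\ell^{2\alpha},
\end{equation}
where the last step uses $\ell\le\theta$.

\textbf{Step 2. The mass stays small.} Cover $(-\tau,0)$ by the intervals $[-2^{-j}\tau,-2^{-j-1}\tau]$, $j\ge1$, and their reflections about $-\tau/2$. Their triples lie in $[-\tau,0]$. On those of length at least $R^{-2}$ we use \eqref{int} and the Cauchy--Schwarz inequality. On the others we use $K\lesssim R^2$. This gives
$$\int_{-\tau}^0K^{\frac12}\,dt\lesssim\rho_0^{\frac12}\theta^\alpha+R^{-1}.$$
Let $\psi=(1+|x|^2/R^2)^{-s_c-\beta}$, so that $|\nabla\psi|\lesssim R^{-1}\psi$. The equation for $U$ gives
$$\frac d{dt}\int\psi|U|^2\,dx=2\,\mathrm{Im}\int\overline U\,\nabla\psi\cdot\nabla U\,dx+2\langle i\cR,\psi U\rangle.$$
The integral of the last term over $[-R^2,0]$ is $O(R\ve)$, and $R\ve\le R^{-6}\le\rho_0^2$. Recall also that $R^{-1}\le\rho_0$. After rescaling we find, for $t\in[-\tau,0]$,
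$$\rho(t)\le\rho_0+C\rho_0^{\frac12}\int_{-\tau}^0K^{\frac12}\,dt'+C\rho_0^2\le\rho_0\big(1+C\theta^\alpha+C\rho_0^{\frac12}\big)\le\frac32\rho_0,$$
provided that $c_0$ is small. Therefore $\tau=\theta$.

\textbf{Step 3. Trapping.} Apply \eqref{int} to the middle third of $[-\theta,0]$. There is a time in this interval at which
$$K\lesssim\rho_0\theta^{2\alpha-2}=B\theta^{-C_0\alpha}.$$
At this time $K<K_1:=C_2B(B/\rho_0)^{(1-s_c)/2}$, for a universal $C_2\ge4C_1$. Our choice of $\rho_0$ gives
$$\rho_0^{1-s_c}K_1^{s_c}\le C_2\rho_0^{\frac{1-s_c}2}B^2=C_2c_0^{\frac{1-s_c}2}.$$
If $c_0$ is small, the value $K=K_1$ therefore violates \eqref{gap}, which holds on all of $[-\theta,0]$. Since $K$ is continuous, $K(0)<K_1\le C_2B^2/\rho_0$. This is the claim.
\end{proof}

\section{A lower bound for the blow-up rate}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\in(3t_*,T^*)$, define $\lambda=\lambda(t)$ by
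$$\lambda^{s_1-s_c}\sup_{0\le\tau\le t}\|u(\tau)\|_Y=1.$$
Apply Proposition \ref{prop1} with $t_1=t$ and the scale $\min\{\lambda,\lambda_0\}$. Then \eqref{poly} and \eqref{life} give $T^*-t\ge c\min\{\lambda,\lambda_0\}^{2C}$. Hence $\lambda\to0$ as $t\to T^*$, and
\begin{equation}\label{loglam}
|\log\lambda|\gtrsim|\log(T^*-t)|
\end{equation}
for $t$ close to $T^*$. It suffices to prove the theorem with $|\log\lambda|$ in place of $|\log(T^*-t)|$. Let $A=1+\sup_{\tau\le t}\|u(\tau)\|_{L^{\sigma_c}}$. We may assume that $A\le|\log\lambda|$, since otherwise there is nothing to prove.

Choose $t_1\le t$ at which $\|u\|_Y$ attains its maximum over $[0,t]$. Then $t_1>3t_*$ for $t$ close to $T^*$. Let $v$ and $U$ be given by \eqref{v} and Proposition \ref{prop1} for this $t_1$ and this $\lambda$. We have $\|v(0)\|_Y=1$, so $\|U(0)\|_Y\ge\frac12$ by \eqref{close}. By \eqref{bern} and \eqref{high},
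$$1\lesssim M^{s_1-s_c}A+M^{s_1-1}\|\nabla U(0)\|_{L^2}\qquad\text{for all }M>0.$$
Taking $M=c\,A^{-1/(s_1-s_c)}$ with $c$ small, we get
\begin{equation}\label{lower}
\|\nabla U(0)\|_{L^2}\ge|\log\lambda|^{-C}.
\end{equation}

Let $B$ and $\rho_0$ be as in Proposition \ref{prop2}. Both $B$ and $\rho_0^{-1}$ are bounded by a fixed power of $|\log\lambda|$. Put $\mu=\min\{\frac14,\frac{\nu\kappa}{14}\}$ and let $\lambda^{-\mu}\le R\le\lambda^{-2\mu}$. For small $\lambda$, the function $U$ is a $\lambda^\nu$-solution on $[-R^2,0]$, and $B/\rho_0\le R\le\lambda^{-\nu\kappa/7}$. If $\rho(U(0),R)\le\rho_0$, then Proposition \ref{prop2} gives
$$\|\nabla U(0)\|_{L^2}^2\le|\log\lambda|^C\lambda^{2\mu(1-s_c)},$$
which contradicts \eqref{lower}. Thus
$$\rho(U(0),R)>\rho_0\qquad\text{for all }R\in[\lambda^{-\mu},\lambda^{-2\mu}].$$
This interval contains at least $\mu|\log\lambda|$ powers of $2$. By Lemma \ref{GN}(i),
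\begin{equation}\label{final}
\|U(0)\|_{L^{\sigma_c}}^{\sigma_c}\gtrsim\rho_0^{\sigma_c/2}|\log\lambda|,\qquad\|U(0)\|_{\dot H^{s_c}}^2\gtrsim\rho_0|\log\lambda|.
\end{equation}

In case (I), $\rho_0=c_0$ is universal. By \eqref{close} and scaling, the critical norms of $U(0)$ and $u(t_1)$ differ by $O(\lambda^\nu)$. So \eqref{final} and \eqref{loglam} prove (i), and also (ii) in this case.

In case (II), we have $\rho_0\gtrsim A^{-\frac{16\sigma}{b(1-s_c)}}$ and $\|U(0)\|_{L^{\sigma_c}}\lesssim A$. The first inequality in \eqref{final} becomes $A^{1/\gamma}\gtrsim|\log\lambda|$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $L^{\sigma_c}$ norm of $u$ is bounded on compact subintervals of $[0,T^*)$, so the first claim follows from Theorem \ref{main}. If $N=3$ and $\sigma=1$, then $s_*=s_c=\frac{1+b}2$ and $\sigma_c=\frac6{2-b}$. Moreover $H^s\subset\dot H^{s_c}\cap\dot H^{\min\{s,1\}}$. This gives the second claim.
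\end{proof}

\end{document}
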